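\documentclass[12pt,oneside]{amsart}
\usepackage[hmargin=2.3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
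\DeclareMathOperator{\Vol}{Vol}

\title{The jump of the Milnor number of ordinary multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B07, 32S30, 14J70, 14D07}
\keywords{Milnor number, adjacency, ordinary multiple point, Hodge ideals, hyperplane sections}

\begin{document}

\begin{abstract}
The jump of an isolated function singularity is the least positive amount by which its Milnor number can drop in a deformation. The problem of determining it goes back to A'Campo, Arnold and Bodin. We solve it for the general ordinary multiple point of large multiplicity $d$ in any number $n\geq3$ of variables. The jump is $(d-1)^{n-1}-M_n$, where $M_n$ is the largest total Milnor number of a hyperplane section of the projectivized tangent cone. This number does not depend on $d$. It equals $n-1$ for $n\leq7$, but it grows faster than any power of $n$.

For every $d\geq3$ we determine the jump up to a factor of about $1-1/d$. It follows that general ordinary multiple points have asymptotically the largest jump among all singularities with the same Milnor number and number of variables.
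\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Jumps of Milnor numbers}
Let $\varphi:(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point, and let $\varphi_t$ be a holomorphic one-parameter deformation with $\varphi_t(0)=0$. For small $t\neq0$ the Milnor number $\mu(\varphi_t)$ at the origin is constant, and it is at most $\mu(\varphi)$. The \emph{jump} $\lambda(\varphi)$ is the least positive value of $\mu(\varphi)-\mu(\varphi_t)$ over all such deformations.

Arnold asked from which singularities a single $A_1$ can be split off, that is, when $\lambda(\varphi)=1$ (see \cite[Problems 1975-15, 1982-12]{Arnold}). Gusein-Zade \cite{GZ} showed that this is not always possible. Bodin \cite{Bodin} posed the problem of computing the jump, extending questions of A'Campo and Arnold; see \cite{BKW} for the history. One difficulty is that $\lambda$ is not a topological invariant.

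The basic test case is an \emph{ordinary $d$-fold point}
\[
\varphi=f+\text{terms of higher order},
\]
where $f$ is a form of degree $d$ defining a smooth hypersurface $V\subset\PP^{n-1}$. All these germs have Milnor number $(d-1)^n$, but the jump depends on $f$.

\subsection*{Earlier results}
In two variables Brzostowski, Krasi\'nski and Walewska \cite{BKW} proved that $\lambda(x^d+y^d)=\lfloor d/2\rfloor$, and they conjectured that the jump of a general binary form is $d-2$. Linear deformations of binary forms are treated in \cite{KZ}.

For $n\geq3$ the formulas known to us concern only Newton non-degenerate deformations \cite{BKW2}, \cite{KW}. Some information on arbitrary deformations follows from bounds on the polar degree of projective hypersurfaces. The theorem of Huh \cite{Huh} bounds the drop from below by $(\mult\varphi_t-1)^{n-1}$, which is weak when the multiplicity of $\varphi_t$ is small. The finiteness theorem of Siersma, Steenbrink and Tib\u{a}r \cite{SST} implies that the jump tends to infinity with $d$.

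\subsection*{The jump in three or more variables}
Throughout the paper $n\geq3$ and $d\geq3$, and \emph{general} means belonging to a suitable dense Zariski open set. The following example shows the shape of the answer. Let $f$ be a ternary form, and let $\ell=0$ be a bitangent or an inflectional tangent of the curve $V$. Then
\[
\mu(f)-\mu(f+t\ell^{d-1})=(d-1)^2-2,
\]
where $2$ is the total Milnor number of the section of $V$ by the line. For general $f$ of large degree no deformation has a smaller positive drop. Our main result is the corresponding statement in all dimensions (Corollary \ref{cor:jump} and Proposition \ref{prop:Mn}).

\begin{theorem*}
For each $n\geq3$ there are integers $d_0(n)$ and $M_n$ with the following property. If $d\geq d_0(n)$ and $\varphi$ is an ordinary $d$-fold point in $n$ variables whose initial form is general, then
\[
\lambda(\varphi)=(d-1)^{n-1}-M_n.
\]
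Here $M_n$ is the largest total Milnor number of a hyperplane section of $V$.
\end{theorem*}

We do not make $d_0(n)$ explicit. In the remaining degrees we have the following estimate (Theorem \ref{thm:alldegrees}).

\begin{theorem*}
For every $d\geq3$, an ordinary $d$-fold point $\varphi$ with general initial form satisfies
\[
\Bigl(1-\frac1d\Bigr)(d-1)^{n-1}-1<\lambda(\varphi)\leq(d-1)^{n-1}-(n-1).
\]
\end{theorem*}

Every isolated singularity satisfies $\lambda\leq\mu^{1-1/n}$ (Proposition \ref{prop:universal}), so this estimate shows that the general bound is asymptotically sharp.

The lower bounds are proved in three steps. Rescaling turns a deformation into a hypersurface $Z\subset\PP^n$ of degree $d$ which has a very singular point $o$ and has $V$ as a hyperplane section. Since $f$ is general, $Z$ follows every deformation of $V$.
\begin{enumerate}
\item An infinitesimal Noether--Lefschetz argument in the manner of \cite{CGGH} bounds the twisted cohomology of $\PP^n\setminus Z$. This already gives the lower bound in all degrees (Section \ref{sec:NL}).
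\item With the help of Hodge ideals \cite{MP} we deduce that the linear syzygies among deformations of $V$ almost lift to $Z$. This forces the multiplicity of $Z$ at $o$ to be close to $d$ (Section \ref{sec:mult}). The use of such syzygies to study general hypersurfaces goes back to Ein \cite{Ein} and Voisin \cite{Voisin}.
\item Two volume estimates and an Euler characteristic computation show that the affine equation of $Z$ is $f+\ell^{d-1}$ (Section \ref{sec:structure}).
\end{enumerate}

\subsection*{Computations}
The constant $M_n$ can be read off from the classification of function singularities. In Section \ref{sec:Mn} we obtain the values
\[
\begin{array}{c|cccccccccc}
n&3&4&5&6&7&8&9&10&11&12\\ \hline
M_n&2&3&4&5&6&8&9&10&11&16
\end{array}
\]
The breaks in the pattern are caused by the singularities $P_8$ and $O_{16}$. Section \ref{sec:small} deals with small degrees, and Section \ref{sec:open} lists what remains open. Appendix \ref{app} contains a uniform transversality lemma.

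\part{Theory}

\section{Upper bounds and the polar curve}\label{sec:upper}
We write $S=\C[x_1,\dots,x_n]=\bigoplus_k S_k$, and we put
\[
D=(d-1)^{n-1},\qquad B=\frac{(d-1)^n-(-1)^n}{d}.
\]
The letter $C$ denotes constants depending only on $n$, unless stated otherwise. For a germ with an isolated critical point, $\mu^{(i)}$ is the Milnor number of its restriction to a general $i$-plane.

\subsection{A bound for all singularities}
Let $\varphi$ have an isolated critical point, and choose linear coordinates $(x,y)$, where $y=(y_1,\dots,y_{n-1})$. The polar curve $\Gamma=\{\partial_y\varphi=0\}$ is a complete intersection, and it does not change when we add a power of $x$ to $\varphi$. This gives the classical formula (cf.\ \cite{Teissier})
\begin{equation}\label{eq:polar}
\mu(\varphi+tx^k)=\sum_\gamma\ord_\gamma\bigl(\partial_x\varphi+tkx^{k-1}\bigr).
\end{equation}
The sum runs over the branches of $\Gamma$, each repeated according to its coefficient in the cycle of $\Gamma$.

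\begin{proposition}\label{prop:universal}
Every isolated singularity satisfies $\lambda\leq\mu^{(n-1)}\leq\mu^{1-1/n}$.
\end{proposition}

\begin{proof}
Take $x$ general and put $a_\gamma=\ord_\gamma x$ and $b_\gamma=\ord_\gamma\partial_x\varphi$. Then $\sum a_\gamma=\mu^{(n-1)}$. Let $k=\lceil\max b_\gamma/a_\gamma\rceil$. By \eqref{eq:polar}, the drop in the deformation $\varphi+tx^k$ is $\sum\max\{b_\gamma-(k-1)a_\gamma,0\}$. This is positive and at most $\sum a_\gamma$. The second inequality follows from the log-convexity of the sequence $\mu^{(0)}=1,\mu^{(1)},\dots,\mu^{(n)}$, proved in \cite{Teissier2}.
\end{proof}

\subsection{Adding a power of a linear form}
For a hyperplane $\Lambda\subset\PP^{n-1}$, let $\mu(V\cap\Lambda)$ be the sum of the Milnor numbers of the hypersurface $V\cap\Lambda$ of $\Lambda$. Its singularities are isolated, because the gradient map $\nabla f:\PP^{n-1}\to\PP^{n-1}$ is finite. We define
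\[
M(f)=\max_\Lambda\mu(V\cap\Lambda).
\]
By B\'ezout's theorem $M(f)\leq(d-1)^{n-2}<D$. The two-variable version of the following deformation appears in \cite{BKW}.

\begin{proposition}\label{prop:power}
Let $\varphi$ be an ordinary $d$-fold point with initial form $f$, and let $\Lambda=\{\ell=0\}$. For small $t\neq0$,
\[
\mu(\varphi)-\mu(\varphi+t\ell^{d-1})=D-\mu(V\cap\Lambda).
\]
In particular $\lambda(\varphi)\leq D-M(f)$.
\end{proposition}

\begin{proof}
Take $x=\ell$. The projectivized tangent cone of $\Gamma$ is $\Phi=\{\partial_yf=0\}$, a fibre of $\nabla f$, and it has length $D$. Let $\gamma$ be a branch of multiplicity $m$ with tangent direction $p\in\Phi$. Since $\partial_xf(p)\neq0$, we have $\ord_\gamma\partial_x\varphi=(d-1)m$. If $p\notin\Lambda$, then $\ord_\gamma x=m$, and $\gamma$ contributes $m$ to the drop.

Let $p\in\Lambda$, so that $a=\ord_\gamma x>m$. We claim that $a\geq2m$. Suppose that $a<2m$. Along $\gamma$ we have $\dd\varphi=\partial_x\varphi\,\dd x$, so the leading term of $\varphi$ is $a/(a+(d-1)m)$ times that of $x\partial_x\varphi$. By Euler's identity, $d\cdot\varphi-x\partial_x\varphi$ has order at least $(d+1)m>a+(d-1)m$ along $\gamma$. Hence $da=a+(d-1)m$, contrary to $a>m$. The claim gives $\ord_\gamma x^{d-2}\geq(d-1)m$, so $\gamma$ contributes nothing to the drop.

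Thus the drop is $D$ minus the lengths of $\Phi$ at its points on $\Lambda$. These points are the singular points of $V\cap\Lambda$. Near such a point $p$ we may use the chart $y_1=1$, and we write $\psi(x,z)=f(x,1,z)$. The ideal of $\Phi$ is $(\partial_z\psi,\ d\cdot\psi-x\partial_x\psi)$. On every branch of the curve $\partial_z\psi=0$ we have $\psi=\partial_x\psi(p)x+\cdots$ with $\partial_x\psi(p)\neq0$, so the last generator has the same order as $x$. Therefore
\begin{equation}\label{eq:localdegree}
\operatorname{length}_p\Phi=\dim\OO_p/(\partial_z\psi,x)=\mu(V\cap\Lambda,p),
\end{equation}
which proves the formula.
\end{proof}

\section{From deformations to projective hypersurfaces}\label{sec:extensions}

\subsection{Extensions}
\begin{definition}
An \emph{extension} of a smooth form $f\in S_d$ is a polynomial
\[
F=f+g_1+\dots+g_{d-2},\qquad g_i\in S_{d-i}\ \text{ not all zero}.
\]
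Its \emph{drop} is $\delta(F)=(d-1)^n-\mu(F,o)$, where $o$ is the origin.
\end{definition}

By B\'ezout's theorem, $\delta(F)$ is the sum of the Milnor numbers of the critical points of $F$ other than $o$. The next lemma is the rescaling argument of Gabrielov and Kushnirenko \cite{GK}, which was applied to jumps in \cite{BKW}.

\begin{lemma}\label{lem:rescale}
If $\varphi$ is an ordinary $d$-fold point with initial form $f$, then $\lambda(\varphi)\geq\min_F\delta(F)$, where $F$ runs over the extensions of $f$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ have positive drop. We may assume that $\mu(\varphi_t)>0$. One of the homogeneous components $\varphi_{t,i}$ with $2\leq i<d$ is nonzero, since otherwise $\varphi_t$ is an ordinary $d$-fold point. Put $r=\max_{i<d}\|\varphi_{t,i}\|^{1/(d-i)}$, which tends to $0$ with $t$. Along a sequence $t\to0$, the functions $r^{-d}\varphi_t(rx)$ converge locally uniformly to an extension $F$. By semicontinuity $\mu(F,o)\geq\mu(\varphi_t)$.
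\end{proof}

We identify $F$ with its homogenization $f+\sum x_0^ig_i$, and we write
\[
Z=\{F=0\}\subset\PP^n,\qquad H=\{x_0=0\},\qquad U=\PP^n\setminus Z.
\]
Since $Z\cap H=V$ is smooth, $Z$ has isolated singularities, and none of them lies on $H$. Moreover $Z$ is not a cone. Indeed, a cone over $V$ is singular only at its vertex, so the vertex would be $o$ and all $g_i$ would vanish. The standard formula for the Euler characteristic of a hypersurface with isolated singularities \cite[Chapter 5]{Dimca} gives
\begin{equation}\label{eq:euler}
\delta(F)\geq(d-1)^n-\sum_{z\in Z}\mu(Z,z)=(-1)^n\chi(U\setminus H).
\end{equation}

\subsection{Generic families}
\begin{definition}
Consider the space of all extensions of all smooth forms in $S_d$. A \emph{generic family} is an irreducible locally closed subvariety $\cS$ of this space such that the map $\cS\to S_d$, $F\mapsto f$, is \'etale. A \emph{generic extension} is a general member of a generic family.
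\end{definition}

Thus, in proving a statement about generic extensions, we are free to shrink $\cS$.

\begin{observation}\label{obs:generic}
A constructible set of extensions which dominates $S_d$ contains a generic family. So, to show that a general $f$ has no extension with a given constructible property, it is enough to show that no generic extension has this property.
\end{observation}

Let $F\in\cS$. Each $h\in S_d$ determines a tangent vector of $\cS$ at $F$. This vector is a form $\wt h$ of degree $d$ in $x_0,\dots,x_n$, which we call the \emph{lift} of $h$. It depends linearly on $h$, and $\wt h\equiv h\pmod{x_0}$.

The lifts are constrained by Teissier's idealistic Bertini theorem \cite{Teissier}, whose proof we recall. A bar denotes integral closure, and $\m$ is the maximal ideal of the origin.

\begin{lemma}[Teissier]\label{lem:teissier}
Let $q_t$ be an algebraic family of polynomials over a smooth irreducible base, each with an isolated critical point of critical value $0$ at the origin. For general $t$, the germs of $q_t$ and of all $\partial q_t/\partial t_i$ belong to $\overline{\m J}$, where $J$ is the Jacobian ideal of $q_t$.
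\end{lemma}

\begin{proof}
Shrink the base so that the zero section is open and closed in the relative critical locus. On the total space, take the normalized blow-up of $\m J$ near the zero section. After shrinking again, every exceptional prime divisor dominates the base. At a general point of such a divisor there are coordinates which include the $t_i$ and an equation $u$ of the divisor. The vector fields $u\partial_u$ and $\partial_{t_i}$ of these coordinates do not decrease the order $v$ along the divisor. The chain rule gives $v(q)=v(u\partial_uq)\geq v(\m J)$, and then $v(\partial q_t/\partial t_i)\geq v(\m J)$. Finally, integral dependence passes to the fibres.
\end{proof}

\section{A Noether--Lefschetz theorem for extensions}\label{sec:NL}

\subsection{The Hodge structure at infinity}
Let $R=S/(\partial_1f,\dots,\partial_nf)$. This ring is Gorenstein with socle degree $n(d-2)$, so
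\begin{equation}\label{eq:macaulay}
w\in R_a,\quad wS_b=0,\quad a+b\leq n(d-2)\qquad\Longrightarrow\qquad w=0.
\end{equation}
For $0\leq k<d$ put $s=(k+n)/d$. Let $\LL_k$ be the rank one local system on $U$ whose de Rham complex consists of forms multiplied by $F^{-s}$. Its cohomology is an eigenspace in the cohomology of the cyclic cover $\{F=1\}\subset\C^{n+1}$ of $U$. We put
\[
\VV_k=H^{n-1}(U\cap H,\LL_k).
\]
This space depends only on $f$, as $U\cap H=\PP^{n-1}\setminus V$.

We use the Griffiths--Steenbrink description of $\VV_k$ (see \cite{Steenbrink}, \cite{CT}). It is a pure polarized complex Hodge structure, and its Hodge components are the spaces $R_{k+pd}$, $p\geq0$. When $f$ varies in the direction $h\in S_d$, the derivative of the Hodge filtration is multiplication by $h$, after rescaling the components by nonzero constants. Evaluating the Hilbert series $(1+t+\dots+t^{d-2})^n$ at the $d$-th roots of unity, we find
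\begin{equation}\label{eq:dimV}
\dim\VV_k=\begin{cases}B&\text{if }d\nmid k+n,\\ B+(-1)^n&\text{if }d\mid k+n.\end{cases}
\end{equation}

\subsection{Vanishing of the fixed part}
\begin{theorem}\label{thm:NL}
Assume that $0\leq2k\leq d-2$ and $k+d\leq n(d-2)$. For a generic extension $F$ we have $H^{n-1}(U,\LL_k)=0$ and
\[
\delta(F)\geq\dim\VV_k+\dim H^n(U,\LL_k).
\]
\end{theorem}

\begin{proof}
The hyperplane $H$ is transversal to $Z$, so the pair $(U,U\cap H)$ is $(n-1)$-connected \cite[\S1.6]{Dimca}. Hence restriction to $U\cap H$ is an isomorphism on $H^i(\,\cdot\,,\LL_k)$ for $i<n-1$, and it identifies $H^{n-1}(U,\LL_k)$ with a Hodge substructure $\Pi\subset\VV_k$. If $\Pi=0$, the inequality follows from \eqref{eq:euler} and $\chi(U\setminus H)=\chi(U)-\chi(U\cap H)$.

\emph{Step 1: $\Pi=0$ or $\Pi=\VV_k$.} Shrink $\cS$ so that the pairs $(U,U\cap H)$ form a locally trivial family. Then the spaces $\Pi$ form a local system. The projection onto $\Pi$ which is orthogonal for the polarization is flat and preserves the Hodge decomposition. As $\cS\to S_d$ is \'etale, it induces a graded idempotent endomorphism $\pi$ of $\bigoplus_pR_{k+pd}$ which commutes with multiplication by all of $S_d$.

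For $u,u'\in R_k=S_k$ and $v\in S_{d-k}$ we get
\[
\pi(u)u'v=\pi(uu'v)=\pi(u')uv.
\]
By \eqref{eq:macaulay}, $\pi(u)u'=\pi(u')u$ in $R_{2k}=S_{2k}$. Taking $u$ and $u'$ coprime, we see that $\pi$ is a scalar on $R_k$. Since $R_k$ generates the other components, $\pi$ is $0$ or the identity.

\emph{Step 2: $\Pi\neq\VV_k$.} Suppose that $\Pi=\VV_k$. Restriction to any other transversal hyperplane is injective too, so by dimension it is an isomorphism of Hodge structures. Thus the variation of Hodge structure over the space of transversal hyperplanes is constant.

Take such a hyperplane $H'$. Choose coordinates with $H'=\{x_0=0\}$, and write $F=f'+x_0g'+\cdots$. The section by $x_0=t\ell$ is $f'+t\ell g'+O(t^2)$. Hence $g'S_{k+1}=0$ in the Jacobian ring of $f'$, and \eqref{eq:macaulay} gives $g'=\sum c_i\partial_if'$ with $c_i\in\C$. So the polar $\partial_0F-\sum c_i\partial_iF$ vanishes on $H'$. It is not identically zero, because $Z$ is not a cone.

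Both the hyperplanes and the polars of $Z$ form $n$-dimensional families, and a polar contains only finitely many hyperplanes. It follows that the general polar contains a hyperplane. But the general polar has degree $d-1\geq2$, and by Bertini's theorem it has isolated singularities. As $n\geq3$, it is reduced and irreducible. This is a contradiction.
\end{proof}

The value $k=0$ is allowed for all $n,d\geq3$. Lemma \ref{lem:rescale} and Observation \ref{obs:generic} now give our first lower bound.

\begin{corollary}\label{cor:lower}
An ordinary $d$-fold point with general initial form has $\lambda\geq\dim\VV_0$.
\end{corollary}

\section{The multiplicity of an extension with small drop}\label{sec:mult}
In this section $F$ is a generic extension with $\delta(F)\leq D$. We fix an integer $k\geq1$ and assume that $d$ is large in terms of $n$ and $k$. In particular $s=(k+n)/d<1$. Implied constants may depend on $n$ and $k$. Theorem \ref{thm:NL} gives
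\begin{equation}\label{eq:smallcohomology}
\dim H^n(U,\LL_k)\leq D-B\leq d^{n-2}.
\end{equation}
This is small compared with $\dim S_d$, which has order $d^{n-1}$.

\subsection{Hodge ideals}
The $\mathcal D$-module $\OO(k+n)(*Z)F^{-s}$ on $\PP^n$ is a filtered direct summand of a mixed Hodge module. Its Hodge filtration has the form
\[
\cF_p=I_p\otimes\OO(k+n+pd)\,F^{-s-p}\qquad(p\geq0),
\]
where $I_p=I_p(sZ)$ are the Hodge ideals. We need the following facts.
\begin{enumerate}
\item[(a)] $I_0$ is the multiplier ideal of $(s-\varepsilon)Z$ for small $\varepsilon>0$. The ideals $I_p$ are trivial outside the singular points of $Z$. See \cite[Theorem A]{MP}.
\item[(b)] The hypercohomology in degree $0$ of the complex $\Omega^{n-1}\otimes\cF_0\to\Omega^n\otimes\cF_1/\cF_0$, placed in degrees $-1$ and $0$, is a graded piece of $H^n(U,\LL_k)$. This is Saito's strictness theorem; see \cite{Saito}, \cite[\S\S1--2]{MP}.
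\item[(c)] In a family of hypersurfaces, the Hodge ideals of the total space restrict to the Hodge ideals of the general fibre. See \cite[\S13]{MP} and \cite[2.25]{Saito}.
\end{enumerate}
By (a) and Nadel's vanishing theorem \cite[9.4.8]{Laz},
\begin{equation}\label{eq:nadel}
H^1(\PP^n,I_0(k-1))=0.
\end{equation}
We put $\cJ=I_1+\OO(-Z)$, and we consider two spaces of forms in $x_0,\dots,x_n$:
\[
L_k=H^0(I_0(k)),\qquad E_k=\{A\in H^0(\cJ(k+d)):x_0\text{ divides }A\}.
\]
The ideals depend on $k$ through $s$. The symbols $L_1$ and $E_1$ refer to the value $s=(1+n)/d$.

\begin{lemma}\label{lem:Ek}
\mbox{}
\begin{enumerate}
\item[(i)] For $A\in L_k$ and $h\in S_d$ we have $A\wt h\in H^0(\cJ(k+d))$.
\item[(ii)] $\dim E_k\leq d^{n-2}+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This has to be checked only at the singular points of $Z$. By (c), $A$ extends locally to a section $\mathcal A$ of the zeroth Hodge ideal of the total space of $\cS$. Differentiating $\mathcal AF^{-s}$ in the direction $h$, we see that $F\partial_h\mathcal A-s\mathcal A\wt h$ belongs to the first Hodge ideal. We restrict to the fibre and use (c) again.

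(ii) Since $x_0$ does not vanish at the singular points, $\dim E_k=h^0(\cJ(k+d-1))$. By \eqref{eq:nadel}, the colength of $I_0$ is at most $h^0(\OO(k-1))$. As $FI_0\subset I_1$, the length of $\cJ/I_1$ obeys the same bound. So it is enough to estimate the sections of $I_1(k+d-1)=\Omega^n\otimes\cF_1$. By (b),
\[
h^0(\Omega^n\otimes\cF_1)\leq h^0(\Omega^n\otimes\cF_0)+h^0(\Omega^{n-1}\otimes\cF_0)+\dim H^n(U,\LL_k).
\]
The first two terms are $O(1)$, because $\cF_0$ is a subsheaf of $\OO(k+n)$. The last one is bounded by \eqref{eq:smallcohomology}.
\end{proof}

\subsection{Lifting syzygies}
\begin{proposition}\label{prop:mult}
For $d$ large in terms of $n$ and $k$, we have $\mult_oF>dk/(k+n)$.
\end{proposition}

\begin{proof}
By \eqref{eq:nadel}, restriction to $H$ maps $L_k$ onto $S_k$. This map is also injective. Indeed, if a nonzero $A\in L_k$ were divisible by $x_0$, then $h\mapsto A\wt h$ would embed $S_d$ in $E_k$, contradicting Lemma \ref{lem:Ek}. We write $\hat u\in L_k$ for the element which restricts to $u\in S_k$. The same applies to $L_1$. Let $z\in\C^n$ be the common zero of the linear forms $\hat x_1,\dots,\hat x_n\in L_1$.

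Let $\ell_1,\ell_2\in S_1$ be independent and put $u_i=\ell_i^k$. For $v\in S_{d-k}$ consider
\[
P(v)=\hat u_1\,\wt{u_2v}-\hat u_2\,\wt{u_1v},\qquad
Q(v)=\hat\ell_1^{\,k}\,\wt{u_2v}-\hat\ell_2^{\,k}\,\wt{u_1v}.
\]
By Lemma \ref{lem:Ek}(i), $P(v)\in E_k$. With $h_i=\ell_1^i\ell_2^{k-i}v$ we have the telescoping sum
\[
Q(v)=\sum_{i=0}^{k-1}\hat\ell_1^{\,k-1-i}\,\hat\ell_2^{\,i}\,\bigl(\hat\ell_1\wt h_i-\hat\ell_2\wt h_{i+1}\bigr),
\]
and each bracket belongs to $E_1$. By Lemma \ref{lem:Ek}(ii), the linear map $v\mapsto(P(v),Q(v))$ has rank $O(d^{n-2})$. So it vanishes at some $v\neq0$. The lifts of $u_1v$ and $u_2v$ are nonzero, hence $\hat u_1\hat\ell_2^{\,k}=\hat u_2\hat\ell_1^{\,k}$. Unique factorization and restriction to $H$ give $\hat u_1=\hat\ell_1^{\,k}$.

The $k$-th powers span $S_k$. Therefore $L_k$ consists of the forms of degree $k$ in $\hat x_1,\dots,\hat x_n$, and $I_0\supset\m_z^k$. We have seen that $H^0$ and $H^1$ of $I_0(k-1)$ vanish, so $I_0$ has colength $h^0(\OO(k-1))$. This is also the colength of $\m_z^k$, and thus $I_0=\m_z^k$.

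The restriction theorem for multiplier ideals \cite[\S9.5]{Laz}, applied to a general line through $z$, gives $(s-\varepsilon)\mult_zZ\geq k$. Hence $\mult_zZ>dk/(k+n)$. If $z\neq o$, then $\delta(F)\geq(\mult_zZ-1)^n>D$ for large $d$. So $z=o$.
\end{proof}

\section{The structure theorem}\label{sec:structure}

\begin{theorem}\label{thm:structure}
Let $d$ be large in terms of $n$, and let $f\in S_d$ be general. Every extension $F$ of $f$ with $\delta(F)\leq D$ has the form $f+\ell^{d-1}$ with $\ell\in S_1$.
\end{theorem}

By scaling and Proposition \ref{prop:power}, such an extension has drop $D-\mu(V\cap\{\ell=0\})$. Together with Lemma \ref{lem:rescale}, this determines the jump.

\begin{corollary}\label{cor:jump}
If $d$ is large in terms of $n$, an ordinary $d$-fold point with general initial form $f$ has $\lambda=D-M(f)$.
\end{corollary}

By Observation \ref{obs:generic}, it is enough to prove the theorem for a generic extension $F$ with $\delta(F)\leq D$. We fix such an $F$ and put
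\[
j=d-\mult_oF\geq1.
\]
Thus $j$ is the degree of $F$ in $x_0$. By Proposition \ref{prop:mult}, we may assume that $j/d$ is smaller than any prescribed positive constant.

\subsection{An upper bound for volumes}
Let $J$ be the Jacobian ideal of $F$ at $o$.

\begin{lemma}\label{lem:volume}
For $a\in\{1,2\}$ there is a number $v_a\leq D+Cjd^{n-2}$ with the following property. Fix $c\geq0$. The forms of degree $m(d-1+a)+c$ whose germ at $o$ lies in $\overline{(\m^aJ)^m}$ make up a space of dimension $v_am^n/n!+o(m^n)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Take the normalized blow-up of $\PP^n$ along the $\m$-primary ideal $\m^aJ$. Let $E$ be its exceptional Cartier divisor, and put $\mathcal M=(d-1+a)H-E$. The forms in $S_a\cdot\partial_lF$, $1\leq l\leq n$, generate $\mathcal M$ outside the critical points of $F$ other than $o$. These are finite in number, so $\mathcal M$ is nef. Asymptotic Riemann--Roch \cite[\S1.4]{Laz} gives the statement with $v_a=\mathcal M^n$.

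The $\mu^{(i)}$ are the mixed multiplicities of $\m$ and $J$ \cite{Teissier}, so
\[
\mathcal M^n=(d-1+a)^n-\operatorname{e}(\m^aJ)=\sum_{i=0}^n\binom ni a^{n-i}\bigl((d-1)^i-\mu^{(i)}\bigr).
\]
The term with $i=n$ is $\delta(F)\leq D$. For $i<n$ we have $\mu^{(i)}\geq(d-j-1)^i$, and hence $(d-1)^i-\mu^{(i)}\leq ijd^{i-1}$.
\end{proof}

Let $T$ be the space of forms of degree $d$ whose germ at $o$ lies in $\overline{\m J}$. It contains the forms $x_i\partial_lF$ for $1\leq i,l\leq n$. By Lemma \ref{lem:teissier} it contains $F$ and all lifts $\wt h$, and by Euler's identity it contains $x_0\partial_0F$. Since $\overline{\m J}\subset\m^{d-j}$, its elements have degree at most $j$ in $x_0$. We write $T^m$ for the span of the products of $m$ elements of $T$.

\subsection{Reduction to two terms}
Let $K=\C(x_1,\dots,x_n)$, and regard $T$ as a subset of $K[x_0]$. The next proof counts lowest Taylor exponents, as in the construction of Okounkov \cite{Okounkov}.

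\begin{lemma}\label{lem:rank}
If the $K$-span of $T$ has dimension at least $3$, then $v_1\geq\frac43d^{n-1}-Cjd^{n-2}$.
\end{lemma}

\begin{proof}
We use the chart $x_n=1$, with coordinates $z=(x_1,\dots,x_{n-1})$ and $\tau=x_0$. Order the exponents $\alpha\in\mathbb N^{n-1}\times\mathbb N$ lexicographically, comparing the exponent of $\tau$ last. Let $A$ be the set of those $\alpha$ for which $\partial^\alpha:T\to\C(z,\tau)$ is not a $\C(z,\tau)$-linear combination of the $\partial^\beta$ with $\beta<\alpha$.

At a general point, $A$ is the set of lowest exponents in the Taylor expansions of the nonzero elements of $T$. In particular $|A|=\dim T\geq\dim S_d\geq d^{n-1}/(n-1)!$. Differentiating a linear relation shows that the complement of $A$ is closed under increasing a coordinate, so $A$ is a lower set. By hypothesis three elements of $T$ are independent over $\C(z)$. Their Wronskian with respect to $\tau$ is nonzero, and therefore $(0,2)\in A$.

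Let $\Delta$ be the convex hull of $A$. Lowest exponents add under multiplication, so $\dim T^m$ is at least the cardinality of the $m$-fold sum $A+\dots+A$. A full-dimensional lower set contains $0$ and the standard basis. By \cite{Khovanskii}, this cardinality is then $\Vol(\Delta)m^n+o(m^n)$. Thus $v_1\geq n!\Vol(\Delta)$.

Let $A_0\supset A_1\supset\dots\supset A_j$ be the slices of $A$ according to the last coordinate. Let $a_i$ be the $(n-1)$-dimensional volume of the convex hull of $A_i$. Every point of $A_i$ with positive coordinates is the top corner of a unit cube in this hull, and all coordinates are at most $d$. Hence
\[
\sum_ia_i\geq|A|-(j+1)(n-1)(d+1)^{n-2}.
\]

We estimate $\Vol(\Delta)$ in two ways. First, $\Delta$ contains the cone over $A_0$ with apex $(0,2)$, so $n\Vol(\Delta)\geq2a_0$. Second, by the Brunn--Minkowski inequality the part of $\Delta$ between heights $0$ and $1$ has volume at least
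\[
\int_0^1\bigl((1-t)a_0^{1/(n-1)}+ta_1^{1/(n-1)}\bigr)^{n-1}\dd t\geq\frac{a_0+(n-1)a_1}{n}.
\]
For $i\geq2$, the part between heights $i-1$ and $i$ contains a prism of volume $a_i$. Since $n\geq3$, we get $n\Vol(\Delta)\geq a_0+2\sum_{i\geq1}a_i$. Adding the two estimates with weights $\frac13$ and $\frac23$ gives $n\Vol(\Delta)\geq\frac43\sum_ia_i$.
\end{proof}

\begin{proposition}\label{prop:binomial}
For large $d$ we have $F=f+x_0^jg$ with $g\in S_{d-j}$, and $T\subset S_d\oplus x_0^jS_{d-j}$.
\end{proposition}

\begin{proof}
When $j/d$ is small, Lemmas \ref{lem:volume} and \ref{lem:rank} show that the $K$-span of $T$ has dimension at most $2$. So the independent elements $F$ and $x_0\partial_0F$ form a basis of it. For $1\leq l\leq n$ we can therefore write $\partial_lF=\alpha_lF+\beta_lx_0\partial_0F$ with $\alpha_l,\beta_l\in K$. With $g_0=f$, this says that
\[
\partial_lg_i=(\alpha_l+i\beta_l)g_i\qquad(0\leq i\leq j).
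\]
If $g_i\neq0$ for some $0<i<j$, it follows that $g_i^j/(g_j^if^{j-i})$ is constant. Then the irreducible form $f$ divides $g_i$, which has smaller degree. This is impossible, so $F=f+x_0^jg_j$. The $K$-span of $T$ is then $K\oplus Kx_0^j$.
\end{proof}

\subsection{The tangent cone}
Let $G\subset\PP^{n-1}$ be the reduced hypersurface $\{g=0\}$, and let $e$ be its degree.

\begin{proposition}\label{prop:bounded}
For large $d$ we have $j=1$ and $e\leq C$.
\end{proposition}

\begin{proof}
Let $T_2=S_1\cdot T$ and $W=\{b\in S_{d-j+1}:x_0^jb\in T_2\}$. Since $x_0^jg\in T$, we have $S_1g\subset W$. Let $P$ be an irreducible factor of $g$, of multiplicity $r$. We claim that $P^r$ does not divide all elements of $W$.

Suppose that it does. Then $P^r$ also divides every $b$ with $x_0^jb\in T$. So we get a well-defined linear map
\[
\theta:S_d\to(S/P^r)_{d-j},\qquad\theta(h)=b\quad\text{if }h+x_0^jb\in T.
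\]
It satisfies $\ell_1\theta(\ell_2v)=\ell_2\theta(\ell_1v)$ for $\ell_1,\ell_2\in S_1$ and $v\in S_{d-1}$, because the difference is represented by an element of $W$. By iteration $\ell_1^d\theta(\ell_2^d)=\ell_2^d\theta(\ell_1^d)$. Since $n\geq3$, general $\ell_1,\ell_2$ form a regular sequence in $S/P^r$. Hence $\theta(\ell_1^d)$ is a multiple of $\ell_1^d$, and it vanishes for degree reasons. So $\theta=0$. Applying this to $x_i\partial_lF\in T$, we find that $P^r$ divides all partial derivatives of $g$. This is false, and the claim follows.

Choose general elements $\kappa\in W$ and $\ell\in S_1$. By the claim, dividing $\kappa$ and $\ell g$ by their greatest common divisor leaves two coprime forms of some degree $e'\geq e$.

Filter $T_2^m$ by the order in $x_0$. The space $T_2$ restricts onto $S_{d+1}$, and it contains $x_0^j\kappa$ and $x_0^j\ell g$. So for $0\leq i\leq m$, the graded piece of order $ji$ contains $S_{b_i}\cdot\langle\kappa,\ell g\rangle^i$, where $b_i=(d+1)(m-i)$. The $i$-th power of an ideal generated by two coprime forms of degree $e'$ is resolved by $0\to S(-(i+1)e')^i\to S(-ie')^{i+1}$. Therefore
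\begin{align*}
\dim T_2^m&\geq\sum_{i=0}^m\bigl((i+1)\dim S_{b_i}-i\dim S_{b_i-e'}\bigr)\\
&=\bigl((d+1)^{n-1}+e'(d+1)^{n-2}\bigr)\frac{m^n}{n!}+o(m^n).
\end{align*}
Only powers of $x_0^j$ occur in $T_2^m$. Hence the sum of the $j$ spaces $x_0^px_1^{j-1-p}T_2^m$, $0\leq p<j$, is direct. Lemma \ref{lem:volume} with $a=2$ and $c=j-1$ gives
\[
j\bigl(d^{n-1}+ed^{n-2}\bigr)\leq v_2\leq d^{n-1}+Cjd^{n-2}.
\]
It follows that $e\leq C$, and that $j=1$ as soon as $d>2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We now know that the affine equation is $F=f+g$, with $\deg g=d-1$ and $e\leq C$. Project $U\setminus H$ from $o$ to $\PP^{n-1}$. The fibre over $p$ is $\{t\in\C^*:g(p)+tf(p)\neq0\}$. Its Euler characteristic is $-1$ for $p\notin V\cup G$, and $0$ otherwise. Since $\chi(\PP^{n-1}\setminus V)=(-1)^{n-1}B$, inequality \eqref{eq:euler} becomes
\[
\delta(F)\geq B+(-1)^n\chi(G\setminus V).
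\]
We have $B=D-d^{n-2}+O(d^{n-3})$. As $f$ is general and $e$ is bounded, Lemma \ref{lem:uniform} gives
\[
\delta(F)\geq D+(e-1)d^{n-2}+O(d^{n-3}),
\]
with a constant depending only on $n$. For large $d$, the assumption $\delta(F)\leq D$ forces $e=1$. This means that $g=\ell^{d-1}$.
\end{proof}

\part{Computations}

\section{The constant $M_n$}\label{sec:Mn}

\subsection{Independence of the degree}
Among the germs $q$ of functions in $n-2$ variables, let $\Sigma_m$ be the set of those with $q(0)=0$ and $\mu(q)\geq m$, where $m\geq1$. This is an algebraic condition on a finite jet. We write its codimension as $n-2+c(m)$. Then $c(1)=1$, the function $c$ is nondecreasing, and $c(m)\to\infty$ by a theorem of Tougeron \cite{Tougeron}.

\begin{definition}
$M_n=\max\{m_1+\dots+m_r:\ c(m_1)+\dots+c(m_r)\leq n-1\}$.
\end{definition}

\begin{proposition}\label{prop:Mn}
If $d$ is large in terms of $n$ and $f\in S_d$ is general, then $M(f)=M_n$.
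\end{proposition}

\begin{proof}
Suppose that a hyperplane section has total Milnor number greater than $M_n$. Then it has $r\leq n$ points with germs in $\Sigma_{m_1},\dots,\Sigma_{m_r}$, where $\sum c(m_i)\geq n$ and the $m_i$ are bounded in terms of $n$. For large $d$, the relevant jets of $f$ at $r$ distinct points are independent. So for a fixed hyperplane this happens in codimension at least $n$ in $S_d$. Hyperplanes depend on $n-1$ parameters, hence $M(f)\leq M_n$ for general $f$.

Conversely, let $\sum c(m_i)\leq n-1$. We work with jets of a fixed high order. Let $q_i$ be a general point of a largest component of $\Sigma_{m_i}$, and let $\Theta_i$ be the tangent space there. The singularity $q_i$ is isolated, and $\Theta_i\subset\overline{\m J(q_i)}$ by Lemma \ref{lem:teissier}. The partial derivatives of $q_i$ form a system of parameters, so they are linearly independent modulo $\overline{\m J(q_i)}$. Thus
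\[
N_i=\OO/\bigl(\Theta_i+\langle\partial_1q_i,\dots,\partial_{n-2}q_i\rangle_\C\bigr)
\]
has dimension $c(m_i)$.

Choose general germs $w_{i,l}$ for $1\leq i\leq r$ and $1\leq l\leq n-1$. The $n-1$ vectors $(w_{1,l},\dots,w_{r,l})$ span $\bigoplus N_i$. The maps $[w_{i,1}:\dots:w_{i,n-1}]$ are local isomorphisms onto neighbourhoods of distinct points $p_i\in\PP^{n-2}$, and we use them as charts. For large $d$ there are forms $f_0(y)$ and $f_1(y)$, of degrees $d$ and $d-1$, such that $f_0/y_1^d$ and $f_1/y_1^{d-1}$ agree with $q_i$ and $w_{i,1}$ to high order at $p_i$. Then $y_lf_1/y_1^d$ agrees with $w_{i,l}$.

The section of $f_0+xf_1$ by the hyperplane $x=\sum t_ly_l$ is $f_0+\sum t_ly_lf_1$. Consider the map which sends $t$, together with $r$ points near the $p_i$, to the jets of this section at those points. By construction it meets $\prod\Sigma_{m_i}$ transversally at a smooth point. This persists for all forms near $f_0+xf_1$. So the constructible condition $M(f)\geq\sum m_i$ holds on a nonempty open set in the classical topology, and hence for general $f$.
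\end{proof}

This completes the proof of the main theorem.

\subsection{The first values}
A $\mu$-constant stratum of modality $\nu$ has codimension $n-2+\mu-\nu$, and neither $\mu$ nor $\nu$ changes when we add squares of new variables. We take the following facts from Arnold's classification \cite[\S15]{AGV}. The classes with $\mu-\nu\leq6$ are simple. Those with $\mu-\nu\leq10$ have modality at most one, and in three variables the unimodal classes $P_8,\dots,P_{11}$ have $\mu-\nu=7,\dots,10$. The only class of higher modality with $\mu-\nu=11$ is $O_{16}$, the ordinary triple point in four variables.

\begin{corollary}
We have $M_n=n-1$ for $3\leq n\leq7$, $M_n=n$ for $8\leq n\leq11$, and $M_{12}=16$.
\end{corollary}

\begin{example}
For large $d$, the cone over a general plane curve of degree $d$ has jump $d^2-2d-1$. The cone over a general surface of degree $d$ in $\PP^3$ has jump $(d-1)^3-3$.
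\end{example}

\begin{example}
The singular germs of corank at least $k$ have codimension $n-2+\binom{k+1}2+1$, and they satisfy $\mu\geq2^k$. So $M_n\geq2^k$ whenever $\binom{k+1}2\leq n-2$. In particular $M_n$ grows faster than any power of $n$.
\end{example}

\section{The jump in arbitrary degree}\label{sec:small}

\begin{theorem}\label{thm:alldegrees}
For all $n,d\geq3$, an ordinary $d$-fold point $\varphi$ with general initial form satisfies
\[
\frac{(d-1)^n}{d}-1<\dim\VV_0\leq\lambda(\varphi)\leq(d-1)^{n-1}-(n-1),
\]
where $\dim\VV_0$ is given by \eqref{eq:dimV}.
\end{theorem}

\begin{proof}
The lower bound is Corollary \ref{cor:lower}. By Proposition \ref{prop:power} it remains to show that $M(f)\geq n-1$. The map $\nabla f$ is a finite cover of $\PP^{n-1}$ of degree $D\geq n$. By the theorem of Gaffney and Lazarsfeld \cite{GL}, the locus where its local degree is at least $n-1$ is nonempty and has codimension at most $n-2$. So this locus meets $V$ at some point $p$. By \eqref{eq:localdegree}, the tangent hyperplane section has Milnor number at least $n-1$ at $p$.
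\end{proof}

\begin{example}
The two bounds agree for $(n,d)=(3,3)$, $(3,4)$ and $(4,3)$. The jumps in these cases are $2$, $7$ and $5$.
\end{example}

Combining the theorem with Proposition \ref{prop:universal}, we obtain the following.

\begin{corollary}
For $n,d\geq3$, an ordinary $d$-fold point with general initial form has $\lambda\geq2$. For each $n\geq3$, the supremum of $\lambda/\mu^{1-1/n}$ over the isolated singularities in $n$ variables with $\mu\geq\mu_0$ equals $1$, however large $\mu_0$ is.
\end{corollary}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Does $\lambda=D-M(f)$ hold for general $f$ in every degree $d\geq3$? The arguments of Sections \ref{sec:mult} and \ref{sec:structure} need $d$ to be large.
\item Which smooth forms violate this formula? Our proof does not describe the exceptional set.
\item What is the order of growth of $\log M_n$?
\item Which other Milnor numbers occur in deformations of a general ordinary multiple point?
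\end{enumerate}

\appendix
\section{Uniform transversality}\label{app}

\begin{lemma}\label{lem:uniform}
Fix $n\geq3$ and $e\geq1$. Let $V\subset\PP^{n-1}$ be a general hypersurface of large degree $d$. Then every reduced hypersurface $G\subset\PP^{n-1}$ of degree $e$ satisfies
\[
(-1)^n\chi(G\setminus V)=ed^{n-2}+O(d^{n-3}),
\]
with a constant depending only on $n$ and $e$.
\end{lemma}

\begin{proof}
In this proof \emph{bounded} means bounded in terms of $n$ and $e$. Let $c$ be the dimension of the space of hypersurfaces $G$. We divide this space into finitely many locally closed pieces, over each of which the hypersurfaces can be Whitney stratified simultaneously. Let $\mathcal N_G$ be the union of the closures of the conormal bundles of the strata. Its degree is bounded. So are the multiplicities in the characteristic cycle of $G$, and the degrees of the Chern--Schwartz--MacPherson classes $c_i(G)\in H_{2i}(\PP^{n-1})$.

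If $V'$ has degree $d$ and is transversal to the strata, then by \cite{PP}
\[
\chi(G\setminus V')=\sum_{i=0}^{n-2}(-d)^i\deg c_i(G),\qquad\deg c_{n-2}(G)=e.
\]
So we must bound $\chi(G\cap V')-\chi(G\cap V)$. We work in each of the $n$ standard affine charts. We say that a polynomial $q$ \emph{touches} $G$ at $y$ if $q(y)=0$ and $\dd q(y)\in\mathcal N_G$. In that case $i_y(q)\leq\infty$ denotes the local intersection number of $\mathcal N_G$ with the graph of $\dd q$.

\emph{The number of touching points.} Touching is a condition of codimension $n$ in the bundle of $1$-jets over the chart, which has dimension $n-1$. Polynomials of degree at most $2m-1$ have arbitrary $1$-jets at $m$ distinct points. Hence, in this or any higher degree, the polynomials which touch a given $G$ at $m$ or more points form a cone of codimension at least $m$. Taking $m=c+1$, we see that the equation of a general $V$ touches every $G$ at no more than $c$ points of the chart.

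\emph{The intersection numbers.} Fix $G$ and $y$, and put $m=c+n$. By the previous paragraph there is an $m$-dimensional vector space $Q$ of polynomials of degree at most $2m-1$ whose nonzero members touch $G$ at only finitely many points. A polynomial $q$ is locally constant on the set where $\dd q\in\mathcal N_G$. So if a nonzero $q\in Q$ touches $G$ at $y$, then $i_y(q)$ is finite. By B\'ezout's theorem it is at most some bounded number $b$.

The polynomials of degree at most $d$ which touch $G$ at $y$ with $i_y(q)>b$ form a closed cone. This cone meets $Q$ only in $0$, so it has codimension at least $m$. The pairs $(G,y)$ depend on fewer than $m$ parameters. Therefore the equation $q$ of a general $V$ has $i_y(q)\leq b$ for all $G$ and all touching points $y$.

\emph{Conclusion.} Deform $V$ in a general pencil. The difference $\chi(G\cap V')-\chi(G\cap V)$ is the sum, over the touching points, of the reduced Euler characteristics of the Milnor fibres of $q|_G$. By the index formula \cite{Sabbah}, each summand is up to sign the local intersection number of the graph of $\dd q$ with the characteristic cycle of $G$. The number of summands and their sizes are bounded, and the lemma follows.
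\end{proof}

\end{document}
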